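\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\sSet}{\mathsf{sSet}}
\newcommand{\GCat}{\Gamma\text{-}\mathsf{Cat}}
\newcommand{\GsSet}{\Gamma\text{-}\mathsf{sSet}}
\newcommand{\Psu}{\mathsf{PermCat}^{\mathsf{su}}}
\newcommand{\Psus}{\mathsf{PermCat}^{\mathsf{sus}}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Spc}{\mathsf{Spc}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Fam}{\mathsf{Fam}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\CMon}{\mathsf{CMon}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Kinv}{\mathsf{K}^{-1}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\sQ}{\mathsf{Q}}
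\newcommand{\sR}{\mathsf{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\pto}{\rightharpoonup}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\fam}{fam}
\DeclareMathOperator{\el}{el}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\tot}{tot}

\title[Multiplicative Inverse $K$-Theory]{Multiplicative Inverse $K$-Theory is an Equivalence of Homotopy Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Elmendorf-Mandell $K$-theory is an equivalence of homotopy theories from algebras in permutative categories to algebras in connective spectra, over a categorically-enriched multicategory, if and only if that multicategory is $\Sigma$-free. The inverse equivalence lifts all of Mandell's inverse $K$-theory functor, including its first step from simplicial sets to categories. As applications, ring categories, $E_n$-monoidal categories, and bipermutative categories model all connective $E_1$-, $E_n$-, and $E_\infty$-ring spectra, respectively.
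\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

By a theorem of Thomason \cite{Tho95}, each connective spectrum is the $K$-theory of a permutative category. Mandell \cite{Man10} gives an explicit inverse $K$-theory functor
\[
\Kinv \colon \GsSet \xrightarrow{\ \cS_*\ } \GCat \xrightarrow{\ \cP\ } \Psus ,
\]
in which $\cS_*$ applies twofold subdivision and then the fundamental category, levelwise. In the other direction, Elmendorf and Mandell \cite{EM06} construct $K$-theory as an enriched multifunctor
\[
\K \colon \Psu \longrightarrow \Sp^\Sigma
\]
to symmetric spectra. Here $\Psu$ is the $\Cat$-multicategory of small permutative categories and multilinear functors, and $\Psus$ is its sub-multicategory of strong multilinear functors. Thus $\K$ takes ring categories to ring spectra, and bipermutative categories to $E_\infty$-ring spectra. The following result is a first step toward reversing this passage.

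\begin{theorem}[Johnson-Yau \cite{JYinv}]\label{thm:JY}
The functor $\cP$ extends to a non-symmetric $\Cat$-multifunctor.
\end{theorem}

Elmendorf \cite{Elm21} independently obtains a similar result. Yau \cite{Yau23} strengthens Theorem~\ref{thm:JY} by proving that $\cP$ is pseudo symmetric. Manco \cite{Manco} deduces that $\cP$ takes $\sO$-algebras to algebras over $\sO\times E\Sigma$, where $E\Sigma$ is the categorical Barratt-Eccles operad. All of these results require an algebra in $\Gamma$-\emph{categories} as input. They do not apply to a given ring spectrum, because $\cS_*$ is not a multifunctor \cite[Section~1]{JYinv}, and they do not compare the homotopy theories of algebras.

In this paper we determine exactly when Thomason's theorem holds for algebras. A $\Cat$-multicategory is \emph{$\Sigma$-free} if no operation is fixed by a nonidentity permutation. We write $N$ for the nerve and $\Sp^\Sigma_{\geq0}$ for connective symmetric spectra. The main result is as follows.

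\begin{theorem}\label{thm:main}
The following are equivalent for a small $\Cat$-multicategory $\sO$.
\begin{enumerate}
\item $\sO$ is $\Sigma$-free.
\item With respect to stable equivalences, the functor
\[
\K\colon \Alg_\sO(\Psu)\longrightarrow \Alg_{N\sO}(\Sp^\Sigma_{\geq 0})
\]
is an equivalence of homotopy theories.
\item The constant $N\sO$-algebra at the sphere spectrum $\Sph$ is stably equivalent to $\K C$ for some $\sO$-algebra $C$ in $\Psu$.
\end{enumerate}
When these hold, \textup{(2)} remains true with $\Psus$ in place of $\Psu$. In both cases it also remains true if algebra morphisms are required to be strict monoidal.
\end{theorem}

The inverse equivalence is a lift of $\Kinv$. Let $\BB Y$ denote the connective spectrum of a $\Gamma$-simplicial set $Y$.

\begin{theorem}\label{thm:inverse}
Suppose $\sO$ is a small $\Sigma$-free $\Cat$-multicategory. There is a functor
\[
\Kinv_\sO\colon \Alg_{N\sO}(\GsSet)\longrightarrow\Alg_\sO(\Psus)
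\]
with the following properties.
\begin{enumerate}
\item At each color $c$, a natural zigzag of strict symmetric monoidal weak equivalences connects $(\Kinv_\sO Y)_c$ to $\Kinv(Y_c)$.
\item As an algebra in connective spectra, $\K\Kinv_\sO Y$ is naturally equivalent to $\BB Y$.
\end{enumerate}
\end{theorem}

We also show that the failure of $\cS_*$ to be a multifunctor can be repaired, while the failure of strict symmetry cannot. In the next statement $\GsSet$ has discrete categories of operations.

\begin{theorem}\label{thm:multifunctor}\
\begin{enumerate}
\item There is a pseudo symmetric multifunctor $\GsSet\to\Psus$ whose underlying functor is naturally weakly equivalent to $\Kinv$.
\item No symmetric multifunctor from $\GsSet$ or $\GCat$ to $\Psu$ takes the monoidal unit to a permutative category with $K$-theory $\Sph$. So no homotopy inverse of $K$-theory is a symmetric multifunctor.
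\end{enumerate}
\end{theorem}

We add two comments on the scope of these results.
\begin{enumerate}
\item Algebras over a non-symmetric multicategory are algebras over its symmetrization, which is $\Sigma$-free. So Theorems~\ref{thm:main} and~\ref{thm:inverse} apply to all the algebraic structures covered by Theorem~\ref{thm:JY}.
\item The equivalence already holds before group completion: $\sO$-algebras in permutative categories model all $\sO$-algebras in $E_\infty$-spaces (Theorem~\ref{thm:unstable}).
\end{enumerate}
As an application, every connective $E_\infty$-ring spectrum is the $K$-theory of a bipermutative category, even in the strict sense of May (Corollary~\ref{cor:rings}).

\subsection*{Outline}

Section~\ref{sec:background} fixes notation and recalls the results that we use. The next three sections each construct one functor.
\begin{itemize}
\item Section~\ref{sec:E} constructs $E$, which replaces $\cS_*$.
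\item Section~\ref{sec:P} constructs $P$, which replaces $\cP$. We then have $\Kinv_\sO=PE$.
\item Section~\ref{sec:J} constructs $J$, which replaces Segal's $\Gamma$-category functor.
\end{itemize}
Section~\ref{sec:PJ} shows that $P$ and $J$ are homotopy inverse, and Section~\ref{sec:stable} passes to spectra. Section~\ref{sec:necessity} shows that $\Sigma$-freeness is necessary. The applications are in Section~\ref{sec:applications}.

\subsection*{Related Work}

Fiedorowicz, Stelzer, and Vogt \cite{FSV13,FSV16} prove that algebras in $\Cat$ over a $\Sigma$-free $\Cat$-operad model all algebras in spaces. Theorem~\ref{thm:E} is the colored version of their theorem, for which we give a short direct proof. Their theorem does not itself cover ring categories, because the distributive law repeats a variable.

The functor $P$ adapts the constructions in \cite{Man10,Elm21,JYinv}, and the zigzag in Proposition~\ref{prop:W} is patterned on the one in \cite{Man10}. The functor $J$ is built from the free permutative category on a multicategory. Johnson and Yau \cite{JYalg} use that free construction to compare non-symmetric algebras in permutative categories with those in multicategories. In \cite{JYeq} they show that the underlying functor of $\K$ is an equivalence of homotopy theories. The proof of Proposition~\ref{prop:compare} applies one infinite loop space machine to the output of another, an idea from May and Thomason \cite{MT78}.

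\section{General Background}\label{sec:background}

To keep categories small, all finite sets are taken to be hereditarily finite.

\subsection*{Homotopy Theories}

A functor is a \emph{weak equivalence} if its nerve is one. Natural transformations give homotopies, so adjoint functors are weak equivalences. We use the following two theorems.
\begin{itemize}
\item Quillen's Theorem A \cite{Qui73}: a functor $r$ is a weak equivalence if all the categories $x\downarrow r$ are contractible, or if all the categories $r\downarrow x$ are.
\item Thomason's theorem \cite{Tho79}: the Grothendieck construction of a diagram of categories is its homotopy colimit. Hence objectwise weak equivalences of diagrams induce weak equivalences of Grothendieck constructions. So does restriction along a functor $r$ with all $x\downarrow r$ contractible.
\end{itemize}
A functor between categories with weak equivalences is an \emph{equivalence of homotopy theories} if it preserves weak equivalences and induces an equivalence of $\infty$-categorical localizations. For the latter it suffices to have a functor in the other direction that preserves weak equivalences and is inverse up to zigzags of natural weak equivalences.

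\subsection*{Multicategories and Algebras}

We follow the definitions in \cite[Sections~2--4]{JYinv}. Objects of a $\Cat$-multicategory $\sO$ are called \emph{colors}. Objects and morphisms of the categories $\sO(c_1,\ldots,c_n;d)$ are called \emph{operations} and \emph{2-cells}. Using the symmetric group actions, we may index inputs by arbitrary finite sets.

The category $\Alg_\sO(\mathsf M)$ consists of enriched multifunctors $\sO\to\mathsf M$ and enriched multinatural transformations. We write $C_c$ for the value of an algebra $C$ at a color $c$, and we use the same letter for an operation and for its action. Weak equivalences and stable equivalences of algebras are defined colorwise.

Recall that an $n$-linear functor $F$ between permutative categories has \emph{linearity constraints}
\[
F^2_l\colon F(\ldots,b,\ldots)\oplus F(\ldots,b',\ldots)\longrightarrow F(\ldots,b\oplus b',\ldots),\qquad 1\leq l\leq n.
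\]
These satisfy unity, associativity, symmetry, and 2-by-2 axioms. The functor is \emph{strong} if its constraints are invertible. Algebras in $\Psus$ are called \emph{tight}.

\subsection*{Arrows and Families}

Suppose $C$ is a permutative category. An \emph{arrow} from a finite family $(a_m)_{m\in M}$ of objects to an object $b$ is a morphism $\bigoplus_m a_m\to b$, with different orderings of $M$ identified by the symmetry. Arrows compose as in the endomorphism multicategory of $C$. Let $\upsilon\colon(b,b')\to b\oplus b'$ be the arrow given by the identity.

Given an $n$-linear functor $F$ and arrows $u^l\colon (a^l_m)_{m\in M^l}\to b^l$, the iterated linearity constraints and the functoriality of $F$ give an arrow
\[
F(u^1,\ldots,u^n)\colon\big(F(a^1_{m_1},\ldots,a^n_{m_n})\big)_{m\in\prod_l M^l}\longrightarrow F(b^1,\ldots,b^n).
\]
The next lemma unpacks the standard identification of multilinear functors with multifunctors out of a smash product of endomorphism multicategories \cite{EM09}, \cite[III.6.5.10, III.6.5.13, and Section III.6.6]{JYbook}.

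\begin{lemma}\label{lem:arrows}
This assignment is well defined and has the following properties, under the canonical bijections of index sets.
\begin{enumerate}
\item It preserves identity arrows and composition of arrows.
\item It is compatible with composition of multilinear functors and with permutation of their variables.
\item It is natural with respect to multilinear transformations.
\item $F(1,\ldots,\upsilon,\ldots,1)$ is the constraint $F^2_l$, where $\upsilon$ is in position $l$.
\end{enumerate}
\end{lemma}

Let $\Fam(C)$ be the category of finite families in $C$. A morphism $(a_m)_{M}\to(a'_{m'})_{M'}$ consists of a function $\phi\colon M\to M'$ and arrows $(a_m)_{\phi m=m'}\to a'_{m'}$ for $m'\in M'$. The sum functor $\bigoplus\colon\Fam(C)\to C$ is left adjoint to the functor that sends $b$ to the one-member family $\ang b$.

\subsection*{$\Gamma$-Objects}

Let $\cF$ be the multicategory of finite sets whose operations are the partial maps $S_1\times\cdots\times S_n\pto T$. It is equivalent to the multicategory of pointed finite sets under smash product. We regard $\Gamma$-objects as functors on the underlying category of $\cF$ with terminal value at $\emptyset$.

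An $(\sO\times\cF)$-algebra $X$ in $\Cat$ has categories $X(c,S)$ and functors
\[
(o,h)\colon\prod_l X(c_l,S_l)\longrightarrow X(d,T)
\]
for operations $o$ of $\sO$ and $h$ of $\cF$. We write $g_*$ for the unary operation $(1,g)$. We call $X$ \emph{special} if each Segal functor $X(c,T)\to X(c,*)^T$ is a weak equivalence, including for $T=\emptyset$. The same terms apply in $\sSet$.

By the universal property of Day convolution, each $\sO$-algebra in $\GCat$ gives an $(\sO\times\cF)$-algebra in $\Cat$. Likewise, each $N\sO$-algebra in $\GsSet$ gives an $N(\sO\times\cF)$-algebra in $\sSet$.

\subsection*{$K$-Theory}

We use the following facts about $\K$.

\begin{theorem}[\cite{EM06,Seg74,MS76}]\label{thm:K}
$\K$ is a simplicially-enriched multifunctor with connective values, and is naturally level equivalent to Segal $K$-theory. On $0$-ary operations it gives a map $NC\to(\K C)_0$. The resulting map $NC\to\Omega^\infty\K C$ is a group completion: it is an $H$-map inducing an isomorphism
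\[
H_*(NC)[\pi_0^{-1}]\cong H_*(\Omega^\infty\K C).
\]
The functor $\K$ takes weak equivalences to stable equivalences, and it preserves finite products up to stable equivalence.
\end{theorem}

A morphism of $\Psu$ is a \emph{stable equivalence} if its image under $\K$ is one.

\section{From Simplicial Algebras to Categorical Algebras}\label{sec:E}

In this section $\sQ$ is a small $\Sigma$-free $\Cat$-multicategory.

\begin{theorem}\label{thm:E}
There are a functor $E\colon\Alg_{N\sQ}(\sSet)\to\Alg_\sQ(\Cat)$ and a natural weak equivalence of algebras $\lambda\colon NEY\to Y$. Moreover, $E$ and $N$ are inverse equivalences of homotopy theories.
\end{theorem}

We fix an $N\sQ$-algebra $Y$ and construct $EY$ and $\lambda$ before giving the proof.

\subsection*{The Categories}

An object of color $d$ is a tuple
\[
e=\big(I,q,(k_i,y_i)_{i\in I}\big)
\]
with $I$ a finite set, $q\in\sQ((c_i)_{i\in I};d)$ an operation, and $y_i$ a $k_i$-simplex of $Y_{c_i}$. To $e$ we associate a category with a chosen object,
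\[
B_e=\sQ\big((c_i)_{i\in I};d\big)\times\prod_{i\in I}[k_i],\qquad b_e=(q,0,\ldots,0).
\]
The action of $N\sQ$ on the simplices $y_i$ gives a map $\hat e\colon NB_e\to Y_d$.

A morphism $\xi\colon e\to e'=(I',q',(k'_j,y'_j)_{j\in I'})$ consists of
\begin{itemize}
\item a function $\phi\colon I\to I'$,
\item order-preserving maps $f_i\colon[k'_{\phi i}]\to[k_i]$,
\item functors $\omega_j\colon[k'_j]\to\sQ((c_i)_{\phi i=j};c'_j)$ such that $y'_j=\omega_j\big((f_i^*y_i)_{\phi i=j}\big)$, and
\item a 2-cell $\alpha\colon q\to q'\circ(\omega_j(0))_j$.
\end{itemize}
The first three items define a functor
\[
\xi^*\colon B_{e'}\to B_e,\qquad \big(p,(r_j)_j\big)\mapsto\big(p\circ(\omega_j(r_j))_j,\ (f_i(r_{\phi i}))_i\big).
\]
The condition on the $y'_j$ and the algebra axioms give
\begin{equation}\label{eq:hat}
\hat e\circ N\xi^*=\widehat{e'}.
\end{equation}
The 2-cell $\alpha$ is the same datum as a morphism $\bar\xi\colon b_e\to\xi^*b_{e'}$.

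The composite $\xi'\xi$ has as its first three items
\[
\phi'\phi,\qquad f_if'_{\phi i},\qquad \omega'_m\circ(\omega_jf'_j)_{\phi'j=m},
\]
so that $(\xi'\xi)^*=\xi^*\xi'^*$. Its last item is given by
\begin{equation}\label{eq:cocycle}
\overline{\xi'\xi}=\xi^*(\bar{\xi'})\circ\bar\xi .
\end{equation}
This composition is associative and unital because composition in $\sQ$ is.

A bijection $I\to I'$ that carries the data of $e$ to those of $e'$ defines an isomorphism $e\to e'$. Since $\sQ$ is $\Sigma$-free, there is at most one such bijection. We identify objects along these isomorphisms and call the resulting equivalent category $(EY)_d$.

\subsection*{The Action}

For an operation $p\in\sQ(d_1,\ldots,d_n;d)$, let $p(e^1,\ldots,e^n)$ have index set $\coprod_l I^l$, operation $p\circ(q^l)_l$, and the given simplices. For a 2-cell $\gamma\colon p\to p'$ and morphisms $\xi^l$, define $\Xi=\gamma(\xi^1,\ldots,\xi^n)$ by taking disjoint unions of the first three items and the horizontal composite $\gamma\circ(\alpha^l)_l$.

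Composition in $\sQ$ gives functors
\[
G\colon\sQ(d_1,\ldots,d_n;d)\times\prod_lB_{e^l}\longrightarrow B_{p(e^1,\ldots,e^n)},
\]
and we have
\begin{equation}\label{eq:G}
\Xi^*G=G\circ\Big(1\times\prod_l(\xi^l)^*\Big),\qquad\bar\Xi=G\big(\gamma,(\bar\xi^l)_l\big).
\end{equation}
Together with \eqref{eq:cocycle}, this shows that the action is functorial. The unit, associativity, and equivariance axioms hold up to canonical bijections of index sets. We have made those bijections identities, so $EY$ is a $\sQ$-algebra. It is functorial in $Y$.

\subsection*{The Comparison Map}

Suppose $e_0\to\cdots\to e_r$ is a simplex of $N(EY)_d$, with composites $\xi_{st}\colon e_s\to e_t$. By \eqref{eq:cocycle}, the formulas
\[
\theta(t)=\xi_{0t}^*\,b_{e_t},\qquad\theta(t\leq u)=\xi_{0t}^*\,\bar\xi_{tu}
\]
define a functor $\theta\colon[r]\to B_{e_0}$. Let $\lambda$ send the simplex to $\hat e_0(\theta)$.

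If $\theta'$ is associated to the restriction of the simplex along $\delta\colon[r']\to[r]$, then $\theta\delta=\xi_{0,\delta0}^*\theta'$. So $\lambda$ is simplicial by \eqref{eq:hat}. Now let an $r$-simplex $p_\bullet$ of $N\sQ$ act on simplices with associated functors $\theta^l$. By \eqref{eq:G}, the result has associated functor $G(p_\bullet,(\theta^l)_l)$. Associativity of the action on $Y$ then shows that $\lambda$ is a morphism of algebras.

\begin{proof}[Proof of Theorem~\ref{thm:E}]
For a simplicial set $V$, let $\el V=(\Delta/V)^{\mathrm{op}}$ be the opposite of its category of simplices. Define
\[
j\colon\el Y_d\to(EY)_d,\qquad(k,y)\mapsto\big(*,1_d,(k,y)\big),
\]
with $\omega$ and $\alpha$ trivial on morphisms. The composite $\lambda\circ Nj$ is the initial vertex map $N\el Y_d\to Y_d$, which is a weak equivalence.

A morphism $e\to j(k,y)$ consists of a functor $[k]\to B_e$ and a morphism from $b_e$ to its value at $0$; these data determine $y$. It follows that
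\[
e\downarrow j\ \cong\ \el N(b_e\downarrow B_e).
\]
This is contractible because $b_e\downarrow B_e$ has an initial object. By Theorem A, $j$ is a weak equivalence, and hence so is $\lambda$. In particular, $E$ preserves weak equivalences.

The nerve is fully faithful and preserves products. So for a $\sQ$-algebra $X$, the map $\lambda_{NX}$ is the nerve of a natural weak equivalence of algebras $ENX\to X$.
\end{proof}

\section{Inverse \texorpdfstring{$K$}{K}-Theory of Algebras}\label{sec:P}

The failure of symmetry for $\cP$ comes from ordering a product of finite sets. We avoid it by letting the ordering depend on the operation.

\subsection*{Indexing Systems}

\begin{definition}\label{def:indexing}
An \emph{indexing system} for a $\Cat$-multicategory $\sO$ consists of the following data.
\begin{itemize}
\item An algebra $\cE$ in sets over the multicategory of operations of $\sO$.
\item Monoid structures $(\cE_c,\oplus,0)$ and surjective homomorphisms $\#\colon\cE_c\to\NN$ with $\#^{-1}(0)=\{0\}$. We write $|t|=\{1,\ldots,\#t\}$.
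\item Bijections $\mu_o\colon\prod_l|t_l|\to|o(t_1,\ldots,t_n)|$ for all operations $o$ and elements $t_l$.
\end{itemize}
We require
\begin{equation}\label{eq:mu}
\mu_1=1,\qquad\mu_{o\circ(o_l)_l}=\mu_o\circ\prod_l\mu_{o_l},\qquad\mu_{o\sigma}(m_{\sigma1},\ldots,m_{\sigma n})=\mu_o(m_1,\ldots,m_n).
\end{equation}
No distributive law is required in $\cE$.
\end{definition}

Note that $o(t_1,\ldots,t_n)=0$ if some $t_l=0$. If $\sO$ has a multifunctor to $E\Sigma$, then each operation orders its inputs. In that case there is a \emph{lexicographic} indexing system, with $\cE_c=\NN$, operations acting by multiplication, and $\mu_o$ the lexicographic enumeration. This does not need $\sO$ to be small.

\begin{lemma}
Each small $\Sigma$-free $\Cat$-multicategory has an indexing system.
\end{lemma}

\begin{proof}
Take the free algebra on generators $e_{c,k}$ of color $c$, for all $c$ and all $k\geq1$. Adjoin an absorbing element $0$ in each color to obtain $\cE$.

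Each nonzero element has the form $t=o(e_{c_1,k_1},\ldots,e_{c_n,k_n})$. By $\Sigma$-freeness, any two such expressions for $t$ differ by a unique permutation. So $\prod_l\{1,\ldots,k_l\}$ is associated to $t$ up to canonical bijection. Let $\#t$ be its cardinality, and choose an enumeration of it. Let $\mu_o$ be the canonical bijection that regroups factors, read through these enumerations. Then \eqref{eq:mu} holds.

Finally, let $0$ be the unit for $\oplus$, and put $s\oplus t=e_{c,\#s+\#t}$ for nonzero $s,t\in\cE_c$. This operation is associative.
\end{proof}

From now until the end of Section~\ref{sec:PJ}, we fix $\sO$ with an indexing system, and we put $\sQ=\sO\times\cF$.

\subsection*{Block Families}

\begin{definition}
Suppose $X\colon\cF\to\Cat$ is a functor. A \emph{block family} is a finite family $z=(S_i,x_i)_{i\in I}$ with $x_i\in X(S_i)$. The sets $S_i$ are its \emph{blocks}. A morphism from $z$ to $(S'_j,x'_j)_{j\in I'}$ consists of
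\begin{itemize}
\item a function $\psi\colon I'\to I$,
\item partial maps $g_j\colon S_{\psi j}\pto S'_j$ such that each $S_i$ is the disjoint union of the domains of the $g_j$ with $\psi j=i$, and
\item morphisms $u_j\colon(g_j)_*x_{\psi j}\to x'_j$.
\end{itemize}
The composite of $(\psi,g,u)$ followed by $(\psi',g',u')$ has components
\[
\psi\psi',\qquad g'_kg_{\psi'k},\qquad u'_k\circ(g'_k)_*u_{\psi'k}.
\]
A morphism is a \emph{relabeling} if $\psi$ and all $g_j$ are bijections and all $u_j$ are identities.
\end{definition}

The $g_j$ assemble to a function $g\colon\coprod_iS_i\to\coprod_jS'_j$. A relabeling is determined by its source and its bijections.

Now suppose $X$ is a $\sQ$-algebra and $o$ is an operation of $\sO$. For block families $z^l$ in $X(c_l,-)$, define
\begin{equation}\label{eq:blockproduct}
o(z^1,\ldots,z^n)=\Big(\prod_lS^l_{i_l},\ (o,1)(x^1_{i_1},\ldots,x^n_{i_n})\Big)_{i\in\prod_lI^l}.
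\end{equation}
On morphisms, take the product of the $\psi^l$, the products of the $g^l_{j_l}$, and the morphisms $(o,1)(u^1_{j_1},\ldots,u^n_{j_n})$. This defines a functor, because a product of partitions is a partition and
\[
\Big(\prod_lg^l\Big)_*\circ(o,1)=\Big(o,\prod_lg^l\Big)=(o,1)\circ\prod_lg^l_*
\]
for all partial maps $g^l$. This functor preserves relabelings. A 2-cell $\beta\colon o\to o'$ acts by the natural transformation with $\psi$ and $g$ identities and $u_i=(\beta,1)(x^1_{i_1},\ldots,x^n_{i_n})$.

Since $X$ is a $\sQ$-algebra, these actions satisfy the unit, composition, and equivariance axioms up to the relabelings given by canonical bijections of products. They also distribute over disjoint unions of block families, up to the relabeling given by the distributivity bijection on index sets. All these relabelings are natural in the block families and in the operations.

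\subsection*{The Functor $P$}

\begin{definition}
For a $\sQ$-algebra $X$, an object of $(PX)_c$ is a tuple
\[
\big(t,(s_i,x_i)_{i\in|t|}\big)\qquad\text{with } t,s_i\in\cE_c\text{ and }x_i\in X(c,|s_i|).
\]
Morphisms are those of the underlying block families $(|s_i|,x_i)_{i\in|t|}$. The remaining structure is as follows.
\begin{itemize}
\item The sum is concatenation, indexed by $t\oplus t'$. The symmetry is the relabeling that swaps summands.
\item An operation $o$ acts on the entries $t$ and $s_i$ through $\cE$. It acts on underlying block families by \eqref{eq:blockproduct}, relabeled along $\mu_o$ on the index set and on each block. Its action on morphisms, and the action of 2-cells, are transported along these relabelings.
\item The linearity constraints are the distributivity relabelings.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:P}
This defines a functor $P\colon\Alg_\sQ(\Cat)\to\Alg_\sO(\Psus)$. It preserves weak equivalences and takes all morphisms to strict monoidal ones.
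\end{proposition}

\begin{proof}
Concatenation is strictly associative, with unit the empty family indexed by $0$. So $(PX)_c$ is permutative. By \eqref{eq:mu}, the relabelings that express the unit, composition, and equivariance axioms become identities in $PX$. So these axioms hold strictly for the underlying functors and natural transformations.

The associativity, symmetry, and 2-by-2 axioms each equate two relabelings with the same source and the same bijections. The same is true of the compatibility of the constraints with units, composition, and permutations in $\sO$. Hence all of these hold.

If one input of $o$ is the unit, then so is the output, and the unit has no nonidentity endomorphism. Distributing over a unit summand gives the identity bijection. These facts give the unity axioms for operations and 2-cells. The 2-cells commute with the constraints by naturality of the distributivity relabelings.

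A morphism $X\to X'$ acts on the entries $x_i$ and $u_j$, and it strictly preserves all the structure. Finally, let $P(*)$ be the value of $P$ at the terminal algebra. Then $(PX)_c$ is the Grothendieck construction over $P(*)_c$ of
\begin{equation}\label{eq:productdiagram}
(S_i)_i\longmapsto\prod_iX(c,S_i).
\end{equation}
So $P$ preserves weak equivalences.
\end{proof}

The permutative category $(PX)_c$ depends only on the functor $X(c,-)$ and on $\cE_c$. We also write $P$ for this construction on an arbitrary functor $\cF\to\Cat$.

\subsection*{Comparison with Mandell's Functor}

Mandell's category $\cA$ has as objects the finite sequences $\bn$ of positive integers, regarded as families of nonempty blocks. A morphism is a function between the disjoint unions such that each target block is hit by at most one source block. For a $\Gamma$-category $X$, the category $\cP X$ is the Grothendieck construction of $\bn\mapsto\prod_iX(n_i)$ \cite[Section~5]{JYinv}.

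\begin{proposition}\label{prop:mandell}
For $\Gamma$-categories $X$ there is a natural strict symmetric monoidal weak equivalence $PX\to\cP X$.
\end{proposition}

\begin{proof}
Let $r\colon P(*)\to\cA$ delete empty blocks and send $(\psi,g)$ to $g$. Since $X(\emptyset)$ is terminal, \eqref{eq:productdiagram} is the restriction of Mandell's diagram along $r$. This gives a natural strict symmetric monoidal functor $PX\to\cP X$. It remains to show that each $\bn\downarrow r$ is contractible.

An object of $\bn\downarrow r$ is a family of blocks $(S_j)_j$ with a function $h$ into $\coprod_jS_j$ such that each $S_j$ is hit by at most one block of $\bn$. Let $\Phi_1$ be the endofunctor that replaces each $S_j$ by its intersection with the image of $h$. Let $\Phi_2$ do the same and then delete the empty blocks. This is also a functor: for a morphism $(\psi,g)$, if the block $j$ of the target meets the image, then so does the block $\psi j$ of the source. There are natural transformations
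\[
1\longleftarrow\Phi_1\longrightarrow\Phi_2\longleftarrow\mathrm{const}_{(\bn,1)}.
\]
The first is given by inclusions of blocks and the second by deletion. In the third, $g=h$, and $\psi$ sends a block to the unique block of $\bn$ that hits it.
\end{proof}

\begin{lemma}\label{lem:models}
Suppose $Y$ is a $\Gamma$-simplicial set, $X\colon\cF\to\Cat$ is a functor, and $NX\to Y$ is a levelwise weak equivalence. Then $X$ is connected to $\cS_*Y$ by levelwise weak equivalences, and $PX$ is connected to $\Kinv Y$ by strict symmetric monoidal weak equivalences. Both zigzags are natural.
\end{lemma}

\begin{proof}
There are natural weak equivalences $Y\leftarrow\Sd^2Y\to N\cS_*Y$ \cite{Tho80,Man10}. With the last vertex functors, they give
\[
X\leftarrow\Delta/NX\to\Delta/Y\leftarrow\Delta/\Sd^2Y\to\Delta/N\cS_*Y\to\cS_*Y.
\]
Now apply $P$ and Proposition~\ref{prop:mandell}.
\end{proof}

For small $\Sigma$-free $\sO$, the multicategory $\sQ$ is also small and $\Sigma$-free. We define
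\[
\Kinv_\sO Y=PEY.
\]
Theorem~\ref{thm:inverse}(1) follows from Lemma~\ref{lem:models} applied to $\lambda$.

\begin{proof}[Proof of Theorem~\ref{thm:multifunctor}(1)]
By \cite[Theorem~1.1]{Manco}, a pseudo symmetric multifunctor out of $\GsSet$ is the same as a $\Cat$-multifunctor out of $\sO=\GsSet\times E\Sigma$. Give $\sO$ the lexicographic indexing system.

For a simplicial set $V$, let $\Pi V$ be the category whose objects are tuples $(k_1,\ldots,k_r)$, with $r\geq0$, together with a map $\Delta^{k_1}\times\cdots\times\Delta^{k_r}\to V$. Its morphisms are all maps over $V$. The inclusion $\Delta/V\to\Pi V$ is a weak equivalence by Theorem A, since its comma categories are the categories of simplices of products of simplices.

A map $V_1\times\cdots\times V_n\to V$ and an ordering of the inputs give a functor $\prod_l\Pi V_l\to\Pi V$, by concatenating tuples in that order. The functors for two orderings are naturally isomorphic by permuting factors. This makes $\Pi$ a $\Cat$-multifunctor $\sSet\times E\Sigma\to\Cat$.

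Hence $(Y,S)\mapsto\Pi(Y(S))$ is a $\sQ$-algebra. Its image under $P$ is a $\Cat$-multifunctor $\sO\to\Psus$. The underlying functor receives a natural weak equivalence from $Y\mapsto P(\Delta/Y)$, which is naturally weakly equivalent to $\Kinv$ by Lemma~\ref{lem:models}.
\end{proof}

\section{A Multiplicative Segal Construction}\label{sec:J}

Segal's $\Gamma$-category functor is not a multifunctor \cite{EM06}. The following substitute uses labeled families in place of sums.

\begin{definition}
Suppose $C$ is an $\sO$-algebra in $\Psu$. An object of $JC(c,T)$ is a tuple $y=(t,M,f,a)$ consisting of
\begin{itemize}
\item an element $t\in\cE_c$ and a subset $M\subset|t|$,
\item a labeling $f\colon M\to T$, and
\item a family $a=(a_m)_{m\in M}$ in $C_c$.
\end{itemize}
A morphism is a morphism of $\Fam(C_c)$ whose function $\phi$ preserves labels. The sum is concatenation, indexed by $t\oplus t'$.

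For an operation $(o,h)$ of $\sQ$ and objects $y^l$, let
\[
M=\Big\{m\in\prod_lM^l\ :\ h(f^1m_1,\ldots,f^nm_n)\text{ is defined}\Big\}.
\]
We identify $M$ with a subset of $|o(t^1,\ldots,t^n)|$ by $\mu_o$. The object $(o,h)(y^1,\ldots,y^n)$ has this index set. At $m$ it has label $h(f^1m_1,\ldots,f^nm_n)$ and member $o(a^1_{m_1},\ldots,a^n_{m_n})$.

Morphisms $(\phi^l,u^l)\colon y^l\to y'^l$ are sent to the restriction $M\to M'$ of $\prod_l\phi^l$, with the arrows $o(u^1_{m'_1},\ldots,u^n_{m'_n})$ for $m'\in M'$. A 2-cell $\beta\colon o\to o'$ acts by the bijection $\mu_{o'}\mu_o^{-1}$ and the morphisms $\beta(a^1_{m_1},\ldots,a^n_{m_n})$. The linearity constraints are the distributivity bijections, with identity morphisms on members.
\end{definition}

\begin{proposition}\label{prop:J}
This defines a functor $J\colon\Alg_\sO(\Psu)\to\Alg_\sQ(\Psus)$. The underlying $\sQ$-algebra of $JC$ in $\Cat$ is special, and $\ang-\colon C_c\to JC(c,*)$ is a weak equivalence. In particular, $J$ preserves weak equivalences.
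\end{proposition}

\begin{proof}
Since the $\phi^l$ preserve labels, $M$ is the full preimage of $M'$ under $\prod_l\phi^l$. So the arrows in the definition have the required sources. By Lemma~\ref{lem:arrows}(1), $(o,h)$ is a functor, and by part (3) the 2-cells act naturally. The unit, composition, and equivariance axioms follow from \eqref{eq:mu} on index sets, from the axioms of $C$ on members, and from part (2) on arrows. The axioms for the constraints are equalities of bijections, as in Proposition~\ref{prop:P}.

A morphism $\chi\colon C\to C'$ is applied to members and to arrows. The resulting functors are strict monoidal. They commute with the actions, by multinaturality of $\chi$ and part (2).

Separating a family by its labels is an equivalence $JC(c,T)\simeq\Fam(C_c)^T$. So the Segal functors are equivalences of categories, and $\ang-$ has a left adjoint.
\end{proof}

\section{Homotopy Invertibility}\label{sec:PJ}

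In this section we compare $JP$ and $PJ$ with the identity. We suppress the forgetful multifunctor $\Psus\to\Cat$.

\subsection*{The Composite $JP$}

\begin{proposition}\label{prop:W}
For $\sQ$-algebras $X$ in $\Cat$ there are natural morphisms of $\sQ$-algebras
\[
X\xleftarrow{\ \pi\ }WX\xrightarrow{\ \rho\ }JPX
\]
with $\pi$ a weak equivalence. If $X$ is special, then $\rho$ is a weak equivalence. So is the functor $\kappa\colon X(c,*)\to(PX)_c$ that sends $x$ to the one-block family $(*,x)$.
\end{proposition}

\begin{proof}
\emph{The categories.} Let $\II=JP(*)$. Apart from its entries in $\cE$, an object $\bi$ of $\II(c,T)$ is a family of blocks $(S_i)_{i\in I}$ with functions $I\to M\to T$. A morphism $\xi\colon\bi\to\bi'$ consists of a function $\phi\colon M\to M'$ over $T$ and a morphism $(\psi,g)$ of block families such that $j$ and $\psi j$ have the same image in $M'$, for all $j\in I'$.

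Put $\tot\bi=\coprod_iS_i$ and $\tot\xi=g$. There is a projection $p\colon\tot\bi\to T$, and $\tot\xi$ is a function over $T$.

The category $JPX(c,T)$ is the Grothendieck construction over $\II(c,T)$ of the diagram $\bi\mapsto\prod_iX(c,S_i)$. Define $WX(c,T)$ to be that of $\bi\mapsto X(c,\tot\bi)$. The partial maps $\tot\bi\pto S_i$ give a natural transformation from the second diagram to the first, and hence a functor $\rho$. If $X$ is special, this transformation is an objectwise weak equivalence, so $\rho$ is a weak equivalence. Define
\[
\pi(\bi,x)=p_*x,\qquad\pi(\xi,u)=p_*u.
\]

\emph{The action.} Suppose $\bi=(o,h)(\bi^1,\ldots,\bi^n)$. The bijections $\mu_o$ identify $\tot\bi$ with the domain of the partial map $h\circ\prod_lp^l$ on $\prod_l\tot\bi^l$. This gives a partial map
\[
\nu_o\colon\prod_l\tot\bi^l\pto\tot\bi .
\]
These maps are natural in the $\bi^l$. For a 2-cell $\beta\colon o\to o'$, the function $\tot\beta(\bi^1,\ldots,\bi^n)$ takes $\nu_o$ to $\nu_{o'}$. By \eqref{eq:mu}, the maps $\nu_o$ are compatible with units, composition, and permutations. Therefore the formula
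\[
(o,h)\big((\bi^l,x^l)_l\big)=\big(\bi,\ (o,\nu_o)(x^1,\ldots,x^n)\big)
\]
makes $WX$ a $\sQ$-algebra. On morphisms we use the same formula with the $\nu_o$ of the targets, and a 2-cell $\beta$ acts on the second entry by $(\beta,\nu_{o'})$.

The functor $\pi$ preserves the action because $p\nu_o=h\circ\prod_lp^l$. The functor $\rho$ preserves it because $\nu_o$ followed by the projection to a block equals the product of the corresponding block projections followed by $\mu_o$.

\emph{The map $\pi$.} Forgetting the entries in $\cE$ is an equivalence of categories, so we now ignore them. Let $\bi_T$ have $I=M=T$ and singleton blocks. Then $\iota(x)=(\bi_T,x)$ defines a section of $\pi$.

Given $\bi$, let $\bi'$ be obtained by replacing $M$ with $T$. Let $\bi''$ have $I=M=T$ and blocks $p^{-1}(\tau)$ for $\tau\in T$. Both are functorial in $\bi$ and have the same total set as $\bi$. There are natural transformations
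\[
(\bi,x)\longrightarrow(\bi',x)\longleftarrow(\bi'',x)\longrightarrow(\bi_T,p_*x),
\]
all with identity second components. The first is given by $M\to T$. The second splits each $p^{-1}(\tau)$ into the blocks $S_i$ that it contains. The third collapses each block to a point. So $\iota\pi$ is homotopic to the identity, and $\pi$ and $\iota$ are weak equivalences.

Finally, for $T=*$ the functor $\kappa$ is isomorphic to $\bigoplus\circ\rho\circ\iota$. This is a weak equivalence when $X$ is special.
\end{proof}

\subsection*{The Composite $PJ$}

For an $\sO$-algebra $C$ in $\Psu$, let $AC$ denote either of the tight $\sO$-algebras $PJC$ and $JC(-,*)$. The second case is needed in Section~\ref{sec:stable}. In both cases there is an underlying family functor
\[
\fam\colon(AC)_c\to\Fam(C_c).
\]
For $JC(c,*)$ it is the forgetful functor. For $z=(S_i,y_i)_i$ in $(PJC)_c$, let $\fam z$ be the disjoint union of the families underlying the $y_i$. Given a morphism $(\psi,g,u)\colon z\to z'$, the family underlying $(g_j)_*y_{\psi j}$ consists of the members of $y_{\psi j}$ with label in the domain of $g_j$. These subfamilies partition $\fam z$. So the $u_j$ assemble to a morphism $\fam z\to\fam z'$, functorially.

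The following statements are read off from the definitions, with index sets identified along concatenation and the $\mu_o$.
\begin{itemize}
\item $\fam$ takes sums to disjoint unions.
\item On objects and morphisms, $\fam o(z^1,\ldots,z^n)$ is obtained by applying $o$ to all tuples of members or of arrows. A 2-cell acts memberwise.
\item $\fam$ takes symmetries and linearity constraints to the canonical bijections of index sets, with identities on members.
\end{itemize}
By \eqref{eq:mu}, these identifications respect units, composition, and permutations.

\begin{proposition}\label{prop:Z}
There are natural strict monoidal weak equivalences of $\sO$-algebras
\[
AC\longleftarrow ZC\longrightarrow C .
\]
A linearity constraint of $ZC$ is invertible, or is an identity, if the corresponding constraints of $AC$ and $C$ are so. The functor $Z$ preserves strong morphisms and strict morphisms.
\end{proposition}

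\begin{proof}
An object of $(ZC)_c$ is a triple $(z,b,v)$ with $z\in(AC)_c$, $b\in C_c$, and $v$ an arrow $\fam z\to b$. A morphism is a pair $(\xi\colon z\to z',\ \zeta\colon b\to b')$ with $v'\circ\fam\xi=\zeta\circ v$. Define
\begin{align*}
(z,b,v)\oplus(z',b',v')&=\big(z\oplus z',\ b\oplus b',\ \upsilon\circ(v,v')\big),\\
o\big((z^l,b^l,v^l)_l\big)&=\big(o((z^l)_l),\ o((b^l)_l),\ o((v^l)_l)\big).
\end{align*}
The unit is $(0,0,1_0)$. The actions on morphisms, the symmetries, the constraints, and the actions of 2-cells are the pairs of those in $AC$ and $C$.

We check that these pairs are morphisms of $ZC$. For the sum and the symmetry, this follows from the symmetric monoidal structure of $C_c$. For the action of $o$ it is Lemma~\ref{lem:arrows}(1), and for 2-cells it is part (3). For the constraints, parts (1) and (4) give
\[
o\big(\ldots,\upsilon\circ(v,v'),\ldots\big)=o^2_l\circ\big(o(\ldots,v,\ldots),\ o(\ldots,v',\ldots)\big),
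\]
which is the required equation.

The axioms that equate objects hold in the first two entries because they hold in $AC$ and $C$. They hold in the third entry by part (2) and the unity axiom in $C$. The axioms that equate morphisms then hold because $(ZC)_c\to(AC)_c\times C_c$ is faithful. So $ZC$ is an $\sO$-algebra, and both projections are strict morphisms. A morphism of $(ZC)_c$ is invertible, or an identity, if both of its components are.

A morphism $\chi\colon C\to C'$ induces $(z,b,v)\mapsto((A\chi)z,\chi b,\chi(v))$, with monoidal constraint $(1,\chi^2)$. The same checks show that this is a morphism of algebras. It is functorial in $\chi$ and commutes with the projections.

The projection to $(AC)_c$ has a left adjoint $z\mapsto(z,\bigoplus\fam z,1)$, so it is a weak equivalence. The other projection is therefore a weak equivalence if $\bigoplus\circ\fam$ is one. This functor has a section, namely $\ang-$ for $JC(c,*)$ and $\kappa\circ\ang-$ for $(PJC)_c$. The section is a weak equivalence by Propositions~\ref{prop:J} and~\ref{prop:W}.
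\end{proof}

\subsection*{The Equivalence}

Let $\cR$ be any one of the following categories.
\begin{enumerate}
\item[(a)] $\Alg_\sO(\Psu)$ or $\Alg_\sO(\Psus)$.
\item[(b)] The subcategory of strict monoidal morphisms in either of these.
\item[(c)] For $\sO=E\Sigma$, the category of tight algebras whose multiplication has identity first linearity constraint, with strict monoidal morphisms. Here we use the lexicographic indexing system.
\end{enumerate}

\begin{theorem}\label{thm:PJ}
With respect to weak equivalences, $J$ and $P$ are inverse equivalences of homotopy theories between $\cR$ and the category of special $\sQ$-algebras in $\Cat$.
\end{theorem}

\begin{proof}
The functor $P$ lands in $\cR$ by Proposition~\ref{prop:P}. In case (c) we also use that, in the lexicographic order, the distributivity bijection in the first variable is the identity. Now apply Propositions~\ref{prop:J}, \ref{prop:W}, and~\ref{prop:Z}. The last of these shows that its zigzag stays in $\cR$.
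\end{proof}

\section{The Stable Equivalence}\label{sec:stable}

In this section $\sO$ is small and $\Sigma$-free. We write $\Spc$ and $\Sp_{\geq0}$ for the $\infty$-categories of spaces and connective spectra. In $\infty$-categorical notation we do not distinguish $\sO$ from the $\infty$-operad of $N\sO$.

\subsection*{Algebras in $\infty$-Categories}

We use three standard results.

\begin{description}
\item[Rectification] Suppose $\sR$ is a small $\Sigma$-free simplicial multicategory. The localizations of $\Alg_\sR(\sSet)$ and $\Alg_\sR(\Sp^\Sigma)$ are the $\infty$-categories of $\sR$-algebras in spaces and in spectra \cite{PS18,PS19}, \cite[Corollary~4.11]{Hau19}. The comparison functors are compatible with restriction along multifunctors and with $\Sigma^\infty_+$. Both categories of strict algebras are model categories with functorial factorizations. So a full subcategory closed under equivalences localizes to the corresponding full subcategory, and each morphism in the localization is equivalent to the image of a strict one.

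\item[Day Convolution] For $\mathcal V=\Spc$ or $\Sp_{\geq0}$ there is a natural equivalence
\[
\Alg_{\sO\times\cF}(\mathcal V)\simeq\Alg_\sO\big(\Fun(\cF,\mathcal V)\big)
\]
\cite[Section~2.2.6]{Lur17}. Evaluation at $*$ is lax symmetric monoidal, with symmetric monoidal left adjoint. It corresponds to restriction along $\sO\to\sO\times\cF$.

\item[Delooping] The special functors $\cF\to\mathcal V$ are the commutative monoids $\CMon(\mathcal V)$. Evaluation at $*$ is an equivalence $\CMon(\Sp_{\geq0})\simeq\Sp_{\geq0}$, and $\Omega^\infty$ identifies this $\infty$-category with the grouplike objects of $\CMon(\Spc)$ \cite{Seg74,GGN15}.
\end{description}

If $X$ is special, then so is $X(S\times-)$. Hence the special functors are closed under internal homs out of arbitrary functors. So they form a symmetric monoidal localization of $\Fun(\cF,\mathcal V)$ \cite[2.2.1.9]{Lur17}. We obtain symmetric monoidal functors
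\[
\Lambda\colon\Fun(\cF,\Sp_{\geq0})\to\CMon(\Sp_{\geq0})\simeq\Sp_{\geq0},\qquad
\BB=\Lambda\Sigma^\infty_+\colon\Fun(\cF,\Spc)\to\Sp_{\geq0}.
\]
The right adjoint of $\BB$ is the inclusion of the grouplike special functors. So $\BB$ is Segal's spectrum functor, and on $\CMon(\Spc)$ it is group completion. The adjunction lifts colorwise to $\sO$-algebras \cite[7.3.2.13]{Lur17}, with fully faithful right adjoint.

\begin{theorem}\label{thm:unstable}
The functor $NJ$ exhibits $\Alg_\sO(\CMon(\Spc))$ as the localization of $\cR$ at the weak equivalences. Each morphism of $\Alg_\sO(\CMon(\Spc))$ is equivalent to the image of a morphism of $\cR$.
\end{theorem}

\begin{proof}
The equivalence of Theorem~\ref{thm:E} restricts to special $\sQ$-algebras. Combine this with Theorem~\ref{thm:PJ}, Rectification, and Day Convolution. For the last statement, represent the morphism by a strict morphism of special $N\sQ$-algebras and apply $PE$.
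\end{proof}

\subsection*{Comparison with Elmendorf-Mandell $K$-Theory}

\begin{proposition}\label{prop:compare}
For $\sO$-algebras $C$ in $\Psu$ there is a natural equivalence $\BB NJC\simeq\K C$ in $\Alg_\sO(\Sp_{\geq0})$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:J}, $JC$ is a $\sQ$-algebra in permutative categories. So $\K JC$ is an $N\sQ$-algebra in connective symmetric spectra. It is special, since $JC$ is special and $\K$ preserves weak equivalences and finite products.

Because $\K$ is an enriched multifunctor, its action on $0$-ary operations gives a natural morphism of $N\sQ$-algebras $\Sigma^\infty_+NJC\to\K JC$. Applying $\Lambda$, we obtain a natural morphism of $\sO$-algebras
\begin{equation}\label{eq:compare}
\BB NJC\longrightarrow\Lambda\K JC\simeq\K\big(JC(-,*)\big)\simeq\K C .
\end{equation}
The last equivalence comes from Proposition~\ref{prop:Z}.

At a color $c$, the first map in \eqref{eq:compare} is adjoint to a map of commutative monoids in spaces
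\[
NJC(c,-)\longrightarrow\Omega^\infty\K JC(c,-)
\]
with grouplike target. Its value at $*$ is the map of Theorem~\ref{thm:K} for the permutative category $JC(c,*)$. The $H$-space structure on $NJC(c,*)$ given by the $\Gamma$-structure is concatenation, which is the sum of this permutative category. So the map localizes homology at $\pi_0$.

By the group completion theorem \cite{MS76}, the induced map from the group completion of $NJC(c,-)$ is a homology isomorphism. A homology isomorphism of grouplike $H$-spaces is an equivalence. Hence \eqref{eq:compare} is an equivalence.
\end{proof}

\begin{theorem}\label{thm:stable}
With respect to stable equivalences, $\K\colon\cR\to\Alg_{N\sO}(\Sp^\Sigma_{\geq0})$ is an equivalence of homotopy theories.
\end{theorem}

\begin{proof}
By Rectification, the target localizes to $\Alg_\sO(\Sp_{\geq0})$. By Proposition~\ref{prop:compare}, $\K$ induces the composite
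\[
\cR\xrightarrow{\ NJ\ }\Alg_\sO\big(\CMon(\Spc)\big)\xrightarrow{\ \BB\ }\Alg_\sO(\Sp_{\geq0}).
\]
The first functor is a localization by Theorem~\ref{thm:unstable}. The second has a fully faithful right adjoint, so it is the localization at the morphisms that it inverts. Up to equivalence, each such morphism comes from $\cR$. So the composite is the localization of $\cR$ at the morphisms that it inverts, and these are the stable equivalences.
\end{proof}

This proves the implication $(1)\Rightarrow(2)$ and the last two assertions of Theorem~\ref{thm:main}. The implication $(2)\Rightarrow(3)$ is immediate.

\begin{proof}[Proof of Theorem~\ref{thm:inverse}(2)]
There are natural morphisms of algebras
\[
\BB Y\xleftarrow{\ \simeq\ }\BB NEY\xleftarrow{\ \simeq\ }\BB NWEY\xrightarrow{\ \BB N\rho\ }\BB NJPEY\simeq\K PEY.
\]
We show that $\BB N\rho$ is an equivalence at each color. At a fixed color, $\rho\colon WX\to JPX$ is defined for every functor $X\colon\cF\to\Cat$. Call $X$ \emph{good} if $\BB N\rho$ is an equivalence.

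Special functors are good by Proposition~\ref{prop:W}, and goodness is invariant under levelwise weak equivalences. It is also invariant under stable equivalences of $\Gamma$-categories. Indeed, the source of $\BB N\rho$ is naturally equivalent to $\BB NX$. Its target is naturally equivalent to $\K\cP X$ by Propositions~\ref{prop:mandell} and~\ref{prop:compare}, and $\cP$ preserves stable equivalences \cite{Man10}.

Now $Y_c$ has a stable equivalence to a special $\Gamma$-simplicial set \cite{BF78}. So $\cS_*Y_c$ is good. By Lemma~\ref{lem:models}, $EY(c,-)$ is also good.
\end{proof}

\section{Necessity of \texorpdfstring{$\Sigma$}{Sigma}-Freeness}\label{sec:necessity}

The obstruction is that a strictly symmetric product absorbs certain permutations of summands.

\begin{proposition}\label{prop:obstruction}
Suppose $F\colon C_1\times\cdots\times C_n\to C'$ is an $n$-linear functor fixed by a nonidentity permutation $\sigma$, and suppose $\K C'\simeq\Sph$. If $y_l\in C_l$ are objects with $y_{\sigma l}=y_l$ for all $l$, then $w=F(y_1,\ldots,y_n)$ has class zero in $\pi_0\K C'$.
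\end{proposition}

\begin{proof}
Replacing $\sigma$ by a power, we may assume that it generates a group $H$ of prime order. Let $\upsilon_l\colon(y_l,y_l)\to y_l\oplus y_l$ be the arrow given by the identity. Then
\[
v=F(\upsilon_1,\ldots,\upsilon_n)
\]
is an arrow out of the constant family at $w$ indexed by $U=\{1,2\}^n$. Since $F\sigma=F$ and $\upsilon_{\sigma l}=\upsilon_l$, Lemma~\ref{lem:arrows}(2) shows that $v$ is invariant under the action of $H$ on $U$.

Consider the functor from the one-object category $H$ to $C'$ that permutes the summands of $\bigoplus_Uw$. The morphism $v$ is a natural transformation from this functor to a constant one. So the induced map $BH\to\Omega^\infty\K C'$ is homotopic to a constant map.

This functor factors through the strict symmetric monoidal functor $\coprod_k\Sigma_k\to C'$ that sends $1$ to $w$. By the Barratt-Priddy-Quillen theorem \cite{Seg74}, the $K$-theory of $\coprod_k\Sigma_k$ is $\Sph$. The induced map $\Sph\to\K C'\simeq\Sph$ has degree $m$, the class of $w$. Thus $m[U]\in\Sph^0(BH)$ is pulled back from a point.

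The unit map $\Sph\to KU$ takes $[U]$ to the class of the permutation representation on $U$. For a $p$-group $H$, the map $R(H)\to KU^0(BH)$ from the representation ring is injective \cite{Ati61}. So $m$ times the permutation character of $U$ is constant. This character has value $2^n$ at the identity and $2^r$ at $\sigma$, where $r<n$ is the number of cycles of $\sigma$. Therefore $m=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, $(3)\Rightarrow(1)$]
Suppose $\K C$ is stably equivalent to the constant algebra $\Sph$. Then there are isomorphisms $\pi_0\K C_c\cong\mathbb Z$ under which every operation acts by multiplication. The classes of objects generate $\pi_0\K C_c$, so we may choose $y_c\in C_c$ with nonzero class for each color $c$. For each operation $o$, the object $o(y_{c_1},\ldots,y_{c_n})$ then has nonzero class. By Proposition~\ref{prop:obstruction}, no nonidentity permutation fixes $o$.
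\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multifunctor}(2)]
The monoidal unit is a commutative monoid. So its image $C$ under a symmetric multifunctor is a commutative monoid in $\Psu$. Its multiplication $\otimes$ is a bilinear functor fixed by the transposition. If $\K C\simeq\Sph$, then Proposition~\ref{prop:obstruction} shows that $1=1\otimes1$ has class zero. But this class is the unit of the nonzero ring $\pi_0\K C$.
\end{proof}

\section{Application: Categorical Models of Ring Spectra}\label{sec:applications}

Ring categories and bipermutative categories are the algebras in $\Psu$ over the associative operad and over $E\Sigma$, respectively \cite{EM06}. Braided ring categories and $E_n$-monoidal categories are the algebras over the braid operad and over the $n$-fold monoidal category operad \cite[Chapters III.12 and III.13]{JYbook}. We take their morphisms to be the morphisms of algebras.

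\begin{corollary}\label{cor:rings}
With respect to stable equivalences, $\K$ induces equivalences of homotopy theories from
\begin{enumerate}
\item small ring categories to connective $E_1$-ring spectra,
\item small braided ring categories to connective $E_2$-ring spectra,
\item small $E_n$-monoidal categories to connective $E_n$-ring spectra, and
\item small bipermutative categories to connective $E_\infty$-ring spectra.
\end{enumerate}
In each case one may restrict to tight objects and strict morphisms. In \textup{(4)} one may restrict further to bipermutative categories in the sense of May \cite[VI.3.3]{May77}.
\end{corollary}

\begin{proof}
The four operads are $\Sigma$-free. Their nerves are $E_1$-, $E_2$-, $E_n$-, and $E_\infty$-operads, respectively \cite{BFSV03,JYbook}. Apply Theorem~\ref{thm:stable}. May's bipermutative categories are the objects of the category (c) in Section~\ref{sec:PJ}.
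\end{proof}

The theorem also applies to pairs consisting of a ring and a module. There the ring and the module vary together; we make no claim about modules over a fixed ring category.

Finally, the $\Sigma$-freeness condition excludes no homotopical structure, provided that the parametrizing multicategory is chosen suitably.

\begin{corollary}
Suppose $\sR$ is any small simplicial multicategory. There are a $\Sigma$-free $\Cat$-multicategory $\sO$ with the same colors and a weak equivalence $N\sO\to\sR$. Tight $\sO$-algebras in permutative categories then model all $\sR$-algebras in connective symmetric spectra.
\end{corollary}

\begin{proof}
Multicategories with a fixed set of colors are the algebras over a multicategory in sets \cite{BM07}. Its operations are labeled planar trees, and the symmetric groups act by renumbering vertices. This action is free because planar trees have no nontrivial automorphisms.

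So Theorem~\ref{thm:E} gives a $\Cat$-multicategory $E\sR$ and a weak equivalence $NE\sR\to\sR$. Put $\sO=E\sR\times E\Sigma$. Restriction along the weak equivalence $N\sO\to\sR$ is a right Quillen equivalence on algebras in symmetric spectra \cite[Theorem~1.4]{EM06}. Now apply Theorem~\ref{thm:main}.
\end{proof}

\end{document}
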